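\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\N{{\bf N}}
\def\R{{\bf R}}
\def\Rn{{\bf R}^n}
\def\Ln{{\mathcal L}^n}
\def\eps{\varepsilon}
\def\EE{{\mathcal E}}
\def\FF{{\mathcal F}}
\def\GG{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\KK{{\mathcal K}}
\def\PP{{\mathcal P}}
\def\DD{{\mathcal D}}
\def\WW{{\mathcal W}}
\def\CC{{\mathscr C}}
\def\mm{{\mathfrak m}}
\def\cp{\mathrm{cap}}
\def\spt{\mathrm{spt}\,}
\def\co{\mathrm{co}}
\def\wto{\rightharpoonup}
\def\res{\mathbin{\llcorner}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

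\begin{document}
\title{Limits of obstacle problems of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Obstacle problems; Higher order and non-local energies;
Relaxed Dirichlet problems; Spectral synthesis; $\Gamma$-convergence.}
\subjclass[2020]{Primary: 49J45, 35B27, 35J40, 35R11, 46E35}

\begin{abstract}
We find the general form of the $\Gamma$-limits of convex obstacle problems
for the $W^{s,p}$ energy of any order $s>0$, with $s$ non-integer or $p=2$.
No assumption is made on the geometry of the obstacles. The additional term
in the limit is the integral of a convex function of a Taylor polynomial of
the unknown. For Dirichlet problems on arbitrary open sets and
$1<s\leq1+2/p$ we characterize all possible limits. Those of the bilaplacian
have the form $\Delta^2u+\mu_0u-\mathrm{div}(\mu_1\nabla u)$. The proof also
yields a version of Whitney's spectral theorem in all Sobolev spaces with
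$1<p<\infty$.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

An elastic structure pinned on many small sets behaves on a large scale as if
it rested on an elastic foundation. The same effect governs electrostatic
screening and diffusion among traps, and it is the reason why optimal design
problems often have no solution. In all these cases the constraint turns, in
the limit, into an additional energy, the so-called \emph{strange term}.

For energies of first order the strange term was computed by Marchenko and
Khruslov \cite{MK} and by Cioranescu and Murat \cite{CM}, and its general
form is known. After De Giorgi, Dal Maso and Longo \cite{DGDML}, Attouch and
Picard \cite{AP} and Dal Maso \cite{DM83}, an \emph{arbitrary} sequence of
obstacles produces, up to a subsequence, a term $\int f(x,u)\,d\mu$.
Dal Maso, Defranceschi and Vitali \cite{DDV} proved the corresponding
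representation for vector-valued functions. Dal Maso and Mosco \cite{DMM}
showed that the limits of the Dirichlet Laplacian on arbitrary open sets are
exactly the operators $-\Delta+\mu$, with $\mu$ a capacitary measure.

For energies of fractional order $s\in(0,1)$, homogenization results were
obtained by Caffarelli and Mellet \cite{CaM} and by Focardi \cite{F}. The
latter paper, which is our starting point, computes the strange term for
obstacles centred on Delone sets and deliberately leaves aside a general
theory in the spirit of Dal Maso. Later work covers clustering random
obstacles \cite{DFZ}, the limit $s\to1$ \cite{F26}, and the compactness of
capacitary measures in $H^s$ for $s<1$ \cite{Le}.

The general results just recalled depend on truncations or Lipschitz
projections of the unknown, which are not available in spaces of higher
order. Thus much less is known for plates, for polyharmonic operators and for
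$(-\Delta)^s$ with $s>1$. Unilateral constraints, whose multipliers are
positive measures, were treated in \cite{DM85}. The simply supported plate
reduces to a second order system \cite{DA}. The closest earlier work of higher
order that we know of is the study by Dal Maso and Paderni \cite{DMP} of the
biharmonic operator with variable obstacles. We have not compared its
statements with ours in detail, and we claim no priority for the instances of
the case $s=p=2$ that it contains.

In this paper we establish the general theory for energies of arbitrary
order. Let $\EE(u)$ be the $p$-th power of the $W^{s,p}(\Rn;\R^N)$ seminorm,
with $s>0$ non-integer and $1<p<\infty$, or with $s>0$ arbitrary and $p=2$.
We restrict $\EE$ to functions which vanish outside a bounded open set $U$ and
satisfy a constraint depending on $j\in\N$. This may be a Dirichlet condition
outside an open set $\Omega_j$, a bilateral condition
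$\psi_j\leq u\leq\chi_j$, or any pointwise convex constraint.
Theorem~\ref{t:main} states that a subsequence of these functionals
$\Gamma$-converges to
\[
\EE(u)+\int_{\Rn}f\big(x,J_\mu u(x)\big)\,d\mu(x).
\]
Here $\mu$ is a finite measure, $f(x,\cdot)$ is convex, and $J_\mu u(x)$ is
the Taylor polynomial of $u$ at $x$, of the highest degree less than $s$ that
makes sense $\mu$ almost everywhere.

For Dirichlet conditions the integrand is very rigid
(Theorem~\ref{t:structure}). Derivatives of $u$ enter only on a countably
$(n-1)$-rectifiable set, on which $u$ is forced to vanish. If
$1<s\leq1+2/p$ we determine exactly which limits occur
(Theorem~\ref{t:closure}). For the bilaplacian in dimension $n\geq4$, the
$\Gamma$-limits of the energies $\int|\Delta u|^2dx$ on $H^2_0(\Omega_j)$ are
precisely the functionals
\begin{equation}\label{e:plate}
\int_U|\Delta u|^2dx+\int u^2\,d\mu_0+\int|\nabla u|^2\,d\mu_1,
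\qquad u\in H^2_0(U),
\end{equation}
where $\mu_0$ and $\mu_1$ are capacitary measures for $H^2$ and $H^1$,
respectively, and $\mu_0(B)=+\infty$ whenever $\mu_1(B)>0$. For $n=2,3$ the
same holds with the second term replaced by the constraint $u=0$ on a closed
set carrying $\mu_1$. This is the counterpart for clamped plates of the
theorem of Dal Maso and Mosco.

Some deep approximation result has to be behind such statements. Indeed, for a
constant sequence of constraints they say that membership in a closed ideal of
$W^{s,p}$, meaning a subspace stable under multiplication by test functions,
can be decided from Taylor polynomials. In $C^m$ this is Whitney's spectral
theorem \cite{W}. Its validity at every point in Sobolev algebras was
investigated by Hanin \cite{Ha}. For the particular ideal generated by
$C_c^\infty(\Omega)$ it is the spectral synthesis theorem of Hedberg, Wolff
and Netrusov (\cite{He}, \cite{HW}, \cite[Chapters 9 and 10]{AH}). We obtain
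it, in a quasi everywhere form, for all closed ideals and for their convex
analogues (Corollary~\ref{c:whitney}). The proof does not use the synthesis
theorem.

Our substitute for truncation is Proposition~\ref{p:comparison}. It deduces an
inequality between distributions from pointwise information on Taylor
polynomials, in the spirit of a theorem of Brezis and Browder \cite{BB}. If
the inequality fails, a construction of Frostman type yields a positive
measure $\nu$ that witnesses the failure at all scales. At $\nu$ almost every
point, the polynomial approximations of a suitable function then have summable
\emph{relative} increments from one scale to the next. This forces them to
decay by one full order more than expected, and that is incompatible with the
size of the set on which $\nu$ lives.

Two questions are not settled here. For integer $s$ and $p\neq2$ we prove the
representation theorem and the spectral theorem, but not the statements on
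$\Gamma$-limits. For $s>1+2/p$ we do not know which of the integrands allowed
by Theorem~\ref{t:structure} are generated by open sets.

Section~\ref{s:prel} collects the facts we need on function spaces and
capacities. Section~\ref{s:convex} contains the statement and the proof of the
main result, and Section~\ref{s:dirichlet} deals with Dirichlet problems. A
rectifiability lemma is proved in Appendix~\ref{s:app}.

\section{Preliminaries and Notations}\label{s:prel}

\subsection{Basic Notations}
We fix integers $n,N\geq1$ and exponents $s>0$ and $p\in(1,\infty)$. We denote
by $m$ the largest integer strictly less than $s$, and by $p'$ the conjugate
exponent of $p$. The set $U\subset\Rn$ is open and bounded. The open ball with
centre $x$ and radius $2^{-k}$ is $B^k(x)$. A set is \emph{countably
$r$-rectifiable} if it is covered by countably many Lipschitz images of
$\R^r$.

Unless otherwise stated, a \emph{measure} is a finite non-negative Borel
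measure on $\Rn$. We write $d\sigma/d\nu$ for the density of the part of
$\sigma$ that is absolutely continuous with respect to $\nu$. Inequalities
between distributions are meant on non-negative test functions. A
\emph{cut-off function} is a function in $C^\infty(\Rn,[0,1])$ that is constant
outside a compact set. The function $\iota_A$ is $0$ on $A$ and $+\infty$
elsewhere, $\co$ is the convex hull, and $0\cdot\infty=0$. The letter $c$
denotes positive constants which may vary from one occurrence to the next.

\subsection{Sobolev-Slobodeckij spaces}
Let $X:=W^{s,p}(\Rn;\R^N)$. For $\Omega$ open, $X_0(\Omega)$ is the closure of
$C_c^\infty(\Omega;\R^N)$ in $X$. If $s\in\N$ we set $\DD u(x):=\nabla^su(x)$.
Otherwise $\DD u(x)$ is the function
\[
y\mapsto\frac{\nabla^mu(x)-\nabla^mu(y)}{|x-y|^{n/p+s-m}},
\]
and $|\DD u(x)|$ stands for its $L^p$ norm. In both cases the energy is
\[
\EE(u):=\int_{\Rn}|\DD u(x)|^p\,dx .
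\]
On $X_0(U)$ the quantity $\EE^{1/p}$ is an equivalent norm, and $X_0(U)$ embeds
compactly in $W^{m,p}(\Rn;\R^N)$. All statements on $\Gamma$-limits are made
under the assumption
\begin{equation}\label{e:H}
s\notin\N\quad\text{or}\quad p=2 .
\end{equation}

\begin{lemma}\label{l:split}
Assume \eqref{e:H}. Let $w_j\wto0$ in $X_0(U)$, let $u\in X$, and let $\varphi$
be smooth and constant outside a compact set. Then
\begin{gather}
\EE(u+w_j)=\EE(u)+\EE(w_j)+o(1),\label{e:BL}\\
\int_{\Rn}|\DD(\varphi w_j)(x)-\varphi(x)\DD w_j(x)|^p\,dx\to0 .\label{e:comm}
\end{gather}
Moreover, $|\DD w_j|\to0$ in $L^p$ outside any neighbourhood of $\overline U$.
\end{lemma}
\begin{proof}
We have $w_j\to0$ in $W^{m,p}$, which gives the last assertion. If $p=2$,
\eqref{e:BL} follows by expanding the square. If $s\notin\N$, it follows from
the Brezis-Lieb lemma \cite{BL} in $L^p(\R^{2n})$, since every subsequence of
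$(\DD w_j)$ has a further subsequence tending to $0$ a.e.

For $s\in\N$, \eqref{e:comm} follows from the Leibniz rule. Otherwise write
$\nabla^m(\varphi w_j)=\varphi\nabla^mw_j+r_j$, with $r_j\to0$ in $W^{1,p}$. The
numerator of the difference in \eqref{e:comm} is
$(\varphi(x)-\varphi(y))\nabla^mw_j(y)+r_j(x)-r_j(y)$. Hence the integral is at
most $c\|\nabla^mw_j\|_{L^p}^p+c\|r_j\|_{W^{1,p}}^p$.
\end{proof}

\subsection{$\Gamma$-convergence}\label{s:gamma}
All $\Gamma$-limits are taken in $L^p(\Rn;\R^N)$, and functionals are extended
by $+\infty$ where they are not defined. We use three facts from
\cite[Theorem 8.5, Proposition 5.4, Theorem 10.22]{DM}. Every sequence of
functionals has a $\Gamma$-convergent subsequence. An increasing sequence of
lower semicontinuous functionals $\Gamma$-converges to its supremum. Finally,
$\Gamma$-convergence is metrizable on the class of lower semicontinuous
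functionals which are bounded below by the coercive functional
$\EE+\iota_{X_0(U)}$.

\subsection{Dyadic decompositions}
Fix a radial Schwartz function $\Phi$ whose Fourier transform is $1$ for
$|\xi|\leq1$ and $0$ for $|\xi|\geq2$. For a tempered distribution $w$ and
$k\geq0$ set $S_kw:=2^{kn}\Phi(2^k\cdot)*w$, $\Delta_0:=S_0$,
$\Delta_k:=S_k-S_{k-1}$, and
\[
w_k^*(x):=\sup_{y\in\Rn}\frac{|\Delta_kw(y)|}{(1+2^k|x-y|)^n}.
\]
Let $q:=p$ if $s\notin\N$, and $q:=2$ if $s\in\N$. Then $X$ is the
Triebel-Lizorkin space $F^s_{p,q}$, its dual is $F^{-s}_{p',q'}$, and
$S_kw\to w$ in $X$ for all $w\in X$. Peetre's maximal inequality gives
\begin{equation}\label{e:peetre}
\|(2^{ks}w_k^*)_k\|_{L^p(\ell^q)}\leq c\|w\|_X,\qquad
\|(2^{-ks}T_k^*)_k\|_{L^{p'}(\ell^{q'})}\leq c\|T\|_{X^*}
\end{equation}
(see \cite[1.6.2, 2.5.6, 2.5.7, 2.11.2]{Tr}). By the definition and the identity
$\Delta_kw=S_{k+1}\Delta_kw$,
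\begin{equation}\label{e:slow}
w_k^*(y)\leq(1+2^k|x-y|)^nw_k^*(x),\qquad
|\nabla^e\Delta_kw|\leq(\nabla^ew)^*_k\leq c\,2^{ke}w_k^* .
\end{equation}
Fix an even integer $R>n+s$ and put
$\|g\|_k:=\max_{0\leq e\leq R}2^{-ke}\|\nabla^eg\|_{L^\infty}$. For
$g\in C_c^\infty(B^{k-2}(y))$ and $k,l\geq0$ we have
\begin{equation}\label{e:bump}
\Big|\int\Delta_lw\cdot g\,dx\Big|\leq
c\,2^{-kn}\,2^{-(R-n)(l-k)^+}\,w_l^*(y)\,\|g\|_k .
\end{equation}
This is clear for $l\leq k$. For $l>k$ write $\Delta_lw=(-\Delta)^{R/2}h$, where
$h$ is $2^{-lR}$ times the convolution of $\Delta_lw$ with a Schwartz kernel at
scale $2^{-l}$. Then $|h|\leq c\,2^{-lR}2^{(l-k)n}w_l^*(y)$ on $\spt g$, and
\eqref{e:bump} follows by integration by parts.

We also fix a non-negative $\theta\in C_c^\infty(B^2(0))$ whose translates by
the points $z$ of a suitable lattice add up to $1$. We set
$\theta_{k,z}(x):=\theta(2^kx-z)$.

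\subsection{Capacities and Taylor polynomials}
Let $G_\beta$, $\beta>0$, be the Bessel kernel. A set has zero Bessel capacity
$C_{\beta,p}$ if and only if it is contained in $\{G_\beta*h=+\infty\}$ for some
non-negative $h\in L^p(\Rn)$. We need the following classical results.
\begin{itemize}
\item[(C1)] If $\nu$ is a measure and
$\sup_{k\geq k_0}2^{k(n-\beta)}\nu(B^k(\cdot))\in L^{p'}$ for some $k_0$, then
$G_\beta*\nu\in L^{p'}$. Hence $\nu$ vanishes on $C_{\beta,p}$-null sets. This is
the Muckenhoupt-Wheeden inequality \cite[Section 3.6]{AH}, and it is trivial if
$\beta p>n$.
\item[(C2)] If $\beta p\leq n$, then $\|G_\beta*\nu\|_{L^{p'}}^{p'}$ is comparable to
\[
\WW_\beta(\nu):=\sum_{k\geq0}2^{k\frac{n-\beta p}{p-1}}\sum_Q\nu(Q)^{p'},
\]
where the inner sum runs over the dyadic cubes of side $2^{-k}$ (Wolff's
inequality, \cite{HW}, \cite[Section 4.5]{AH}).
\item[(C3)] If $\beta p\leq n$, a non-zero measure vanishing on
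$C_{\beta,p}$-null sets has a non-zero restriction with $\WW_\beta<\infty$.
Indeed, its Wolff potential is finite quasi everywhere
\cite[Section 6.3]{AH}, and one restricts to a set where it is bounded.
\item[(C4)] If $r$ is an integer and $\beta p\leq r\leq n$, countably
$(n-r)$-rectifiable sets are $C_{\beta,p}$-null \cite[Theorem 5.1.9]{AH}.
\end{itemize}

For $d\in\{0,\dots,m\}$ we write $\cp_d:=C_{s-d,p}$. This is the capacity suited
to derivatives of order $d$, and its null sets increase with $d$. Set
\[
A_dw:=\sum_{k\geq0}2^{kd}w_k^*,\qquad w^\sharp:=\sup_{k\geq0}2^{ks}w_k^* .
\]
By \eqref{e:slow}, $w_k^*(x)$ is at most $c$ times its mean on $B^k(x)$.
Moreover $\sum_{k\geq0}2^{k(n-\beta)}\chi_{B^k(0)}\leq c\,G_\beta$. Therefore
\begin{equation}\label{e:potential}
A_dw\leq c\,G_{s-d}*w^\sharp,\qquad\|w^\sharp\|_{L^p}\leq c\|w\|_X .
\end{equation}
So $A_dw<\infty$ $\cp_d$ q.e. At every point where $A_dw$ is finite we set
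$D^\alpha w(x):=\lim_kD^\alpha S_kw(x)$ for $|\alpha|\leq d$, and
\[
J^dw(x):=\sum_{|\alpha|\leq d}\frac{D^\alpha w(x)}{\alpha!}\,h^\alpha\in\PP_d .
\]
Here $\PP_d$ is the space of $\R^N$-valued polynomials in $h\in\Rn$ of degree at
most $d$. We also put $\PP_{-1}:=\{0\}$ and $J^{-1}w:=0$. By
\eqref{e:potential}, if $w=\sum_iw_i$ with $\sum_i\|w_i\|_X<\infty$, then
$J^dw=\sum_iJ^dw_i$ $\cp_d$ q.e., with absolute convergence. In particular,
convergence in $X$ implies $\cp_d$ q.e. convergence of $J^d$ along a
subsequence. Thus the values $D^\alpha w(x)$ are those of the usual precise
representatives, and the Leibniz rule for products with smooth functions holds
quasi everywhere.

\begin{definition}
Let $\mu$ be a measure. Choose Borel sets $Z_0\subseteq\dots\subseteq Z_m$ such
that $Z_d$ has maximal $\mu$ measure among the $\cp_d$-null sets. The
\emph{order} of $\mu$ is the function $d_\mu:\Rn\to\{-1,0,\dots,m\}$ with
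$\{d_\mu<d\}=Z_d$ for $0\leq d\leq m$. For $w\in X$ we set
\[
J_\mu w(x):=J^{d_\mu(x)}w(x).
\]
\end{definition}

The restriction of $\mu$ to $\{d_\mu\geq d\}$ vanishes on $\cp_d$-null sets.
Hence $J_\mu w$ is defined $\mu$ a.e., and convergence in $X$ implies $\mu$ a.e.
convergence of $J_\mu$ along a subsequence. For the same reason, for any two
measures $\mu$ and $\nu$,
\begin{equation}\label{e:order}
d_\nu=d_\mu\quad\nu\text{ a.e. on every Borel set $B$ such that }\nu\res B\ll\mu .
\end{equation}
For instance, the order of the surface measure on a compact smooth manifold of
codimension $r<sp$ is the largest integer less than $s-r/p$.

\section{Convex Obstacles}\label{s:convex}

\subsection{Statement of the Main Result}

\begin{definition}
A set $\KK\subseteq X$ is an \emph{obstacle constraint} if
$\varphi u+(1-\varphi)v\in\KK$ for all $u,v\in\KK$ and all cut-off functions
$\varphi$.
\end{definition}

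This stability property goes back to Bouchitt\'e and Valadier, and it is the
basis of \cite{DDV}.

\begin{example}
The space $X_0(\Omega)$ is an obstacle constraint for every open set $\Omega$.
So is $\{u\in X_0(U):\,u(x)\in C(x)\ \cp_0\text{ q.e.}\}$, for any family of
convex sets $C(x)\subseteq\R^N$. This includes unilateral and bilateral
obstacles. It also includes the condition $u=0$ q.e. on a given set, which is
the one studied in \cite{F}.
\end{example}

\begin{theorem}\label{t:main}
Assume \eqref{e:H}, and let $\KK_j\subseteq X_0(U)$, $j\in\N$, be arbitrary
obstacle constraints. Then there exist a measure $\mu$ and a Borel function
$f:\Rn\times\PP_m\to[0,+\infty]$, convex and lower semicontinuous in the second
variable, such that a subsequence of $\FF_j:=\EE+\iota_{\KK_j}$
$\Gamma$-converges to
\begin{equation}\label{e:limit}
\FF(u)=\EE(u)+\int_{\Rn}f\big(x,J_\mu u(x)\big)\,d\mu(x),\qquad u\in X .
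\end{equation}
\end{theorem}

The functionals $\FF_j$ are equi-coercive. If $\FF\not\equiv+\infty$, the theorem
therefore gives the convergence of minimum values and of minimizers, also after
adding a continuous linear functional on $L^p$. We deduce it from a
representation theorem, which does not require \eqref{e:H}.

\begin{theorem}\label{t:rep}
Let $\GG:X\to[0,+\infty]$ be lower semicontinuous, with
$D:=\{\GG<\infty\}\neq\emptyset$. Suppose that to each $v\in D$ there corresponds
a measure $\gamma_v$ with $\gamma_v(\Rn)=\GG(v)$, in such a way that
\begin{equation}\label{e:convex}
\GG(\varphi u+(1-\varphi)v)\leq\int\varphi\,d\gamma_u+\int(1-\varphi)\,d\gamma_v
\end{equation}
for all $u,v\in D$ and all cut-off functions $\varphi$. Then there are $\mu$ and
$f$ as in Theorem~\ref{t:main} such that
$\GG(u)=\int f(x,J_\mu u)\,d\mu$ for every $u\in X$.
\end{theorem}

\subsection{Technical Lemmas}

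We prove three lemmas and then combine them into a comparison principle. The
first one is a Frostman lemma for distributions.

\begin{lemma}\label{l:frostman}
Let $\Lambda$ be a real distribution with $\Lambda(\varphi)>0$ for some
non-negative $\varphi\in C_c^\infty(\Rn)$. Then there are a compactly supported
measure $\nu\neq0$ and a constant $c$ with the following property. For all
$x\in\Rn$ and $k\geq0$ there is a non-negative $\psi\in C_c^\infty(B^{k-1}(x))$
such that
\[
\|\psi\|_k\leq c,\qquad\nu(B^k(x))\leq\Lambda(\psi).
\]
\end{lemma}
\begin{proof}
To a word $I=(z_0,\dots,z_k)$ of generation $k$ associate
$\theta_I:=\varphi\,\theta_{0,z_0}\cdots\theta_{k,z_k}$, and set
$\theta_\emptyset:=\varphi$. In each generation only finitely many $\theta_I$ are
non-zero, and $\sum_z\theta_{Iz}=\theta_I$. Expand $D^\alpha\theta_I$ by assigning
each differentiation to one factor, take absolute values, and sum over the words
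of generation $k$. A factor of generation $l$ contributes $1$ if it is not
differentiated, and at most $(c2^l)^e$ if it is differentiated $e$ times. Thus
\begin{equation}\label{e:words}
\sum_I|D^\alpha\theta_I|\leq c\Big(1+\sum_{l=0}^k2^l\Big)^{|\alpha|}
\leq c\,2^{k|\alpha|},\qquad|\alpha|\leq R .
\end{equation}
Define masses by $\lambda_\emptyset:=\Lambda(\varphi)$ and
\[
\lambda_{Iz}:=\lambda_I\,\frac{\Lambda(\theta_{Iz})^+}{\sum_{z'}\Lambda(\theta_{Iz'})^+},
\]
with $\lambda_{Iz}:=0$ if $\lambda_I=0$. The denominator is at least
$\Lambda(\theta_I)$. By induction the masses are well defined,
$\lambda_I\leq\Lambda(\theta_I)^+$, and $\sum_z\lambda_{Iz}=\lambda_I$.

For each generation, put the mass $\lambda_I$ at a point of $\spt\theta_I$. Let
$\nu$ be a weak limit of these measures along a subsequence; its total mass is
$\Lambda(\varphi)$. Given $x$ and $k$, consider the words $I$ of generation $k$
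such that $\lambda_I>0$ and $\spt\theta_I$ meets $B^k(x)$. The supports decrease
along each branch, so $\nu(B^k(x))$ is at most the sum of their masses. The sum
$\psi$ of the corresponding $\theta_I$ has the required properties by
\eqref{e:words}.
\end{proof}

Now fix $T\in X^*$. For $w\in X$ we denote by $wT$ the distribution
$\psi\mapsto\langle T,\psi w\rangle$. Set
\[
t_k:=\sum_{l\geq0}2^{-(R-n)(l-k)^+}T_l^*,\qquad
\tau_k(x):=2^{-kn}\inf_{B^k(x)}t_k .
\]
Since $0<s<R-n$, \eqref{e:peetre} and Young's inequality for sequences give
\begin{equation}\label{e:tk}
(2^{-ks}t_k)_k\in L^{p'}(\ell^{q'}).
\end{equation}
In particular $\tau_k$ is finite; it is also upper semicontinuous. Summing
\eqref{e:bump} over $l$ we get
\begin{equation}\label{e:Tg}
|\langle T,g\rangle|\leq c\,2^{-kn}t_k(y)\|g\|_k
\qquad\text{for }g\in C_c^\infty(B^{k-2}(y);\R^N).
\end{equation}
Put $M:=m+1$, and for $P\in\PP_M$ let
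$|P|_k:=\sum_{|\alpha|\leq M}2^{-k|\alpha|}|D^\alpha P(0)|$. As $t_k$ is
non-decreasing in $k$,
\begin{equation}\label{e:scales}
\tau_l(x)|P|_l\leq2^{(n+M)(k-l)}\,\tau_k(x)|P|_k\qquad\text{for }l\leq k .
\end{equation}
Given $w\in X$ and $x\in\Rn$, let $P_k\in\PP_M$ be the Taylor polynomial of order
$M$ of $S_kw$ at $x$. By \eqref{e:slow},
\begin{equation}\label{e:incr}
|P_k-P_{k-1}|_k\leq c\,w_k^*(x).
\end{equation}
Finally, define
\[
\hat w_k:=\sum_{l=0}^k2^{-(k-l)(M+1)}w_l^*,\qquad H_k^w:=\sum_{l\geq k}t_l\hat w_l .
\]
Since $M+1>s$, we have $(2^{ks}\hat w_k)_k\in L^p(\ell^q)$. By \eqref{e:tk} and
H\"older's inequality $H_0^w\in L^1$, so $H_k^w$ decreases to $0$ in $L^1$. Both
$w_k^*$ and $H_k^w$ are sublinear in $w$.

\begin{lemma}\label{l:local}
For all $w\in X$, $x\in\Rn$, $k\geq0$ and $\psi\in C_c^\infty(B^{k-1}(x))$,
\[
|\langle T,\psi w\rangle|\leq c\,\|\psi\|_k
\Big(\tau_k(x)|P_k|_k+\int_{B^{k-2}(x)}H_k^w\,dy\Big).
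\]
\end{lemma}
\begin{proof}
We may assume $\|\psi\|_k=1$. Split
\[
\psi w=\psi P_k(\cdot-x)+\psi\big(S_kw-P_k(\cdot-x)\big)+\sum_{l>k}\psi\Delta_lw .
\]
We apply \eqref{e:Tg} to the first two terms, with an arbitrary $y\in B^k(x)$.
The first term has $\|\cdot\|_k$ norm at most $c|P_k|_k$, and taking the infimum
over $y$ gives the bound $c\,\tau_k(x)|P_k|_k$.

On $B^{k-1}(x)$ we have $|\nabla^e(S_kw-P_k(\cdot-x))|\leq c\,2^{ke}\hat w_k(y)$.
For $e\geq M+1$ this follows from \eqref{e:slow}, and then for $e\leq M$ from
Taylor's formula. Averaging over $y$, the second term contributes at most
$c\int_{B^k(x)}t_k\hat w_k$.

For $l>k$ write $\psi\Delta_lw=\sum_z\theta_{l,z}\psi\Delta_lw$. Each summand is
supported in the ball $B^{l+2}(2^{-l}z)$, and its $\|\cdot\|_l$ norm is at most
$c\,w_l^*(y)$ for every $y$ in that ball. We use \eqref{e:Tg} at scale $l$ and
average over $y$. The balls have bounded overlap, and those meeting $\spt\psi$
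lie in $B^{k-2}(x)$. Hence
$|\langle T,\psi\Delta_lw\rangle|\leq c\int_{B^{k-2}(x)}t_lw_l^*$. We conclude by
summing over $l$, because $w_l^*\leq\hat w_l$.
\end{proof}

The third lemma is a discrete variant of Levinson's theorem on integrable
perturbations of linear systems \cite{Lev}.

\begin{lemma}\label{l:levinson}
Let $(P_k)$ be a sequence in $\PP_M$ such that
$|P_k-P_{k-1}|_k\leq\delta_k|P_k|_k$ for large $k$, where $\delta_k\geq0$ and
$\sum_k\delta_k<\infty$. Let $-1\leq d\leq m$, and suppose that
$D^\alpha P_k(0)\to0$ for $|\alpha|\leq d$. Then $|P_k|_k=O(2^{-k(d+1)})$.
\end{lemma}
\begin{proof}
Choose $k_0$ such that the hypothesis holds for $k>k_0$ and
$\sum_{k>k_0}\delta_k\leq1/2$. For $d=-1$ the claim follows from
$(1-\delta_k)|P_k|_k\leq|P_{k-1}|_{k-1}$.

Let $d\geq0$ and assume the claim for $d-1$. Then $y_k:=2^{k(d+1)}|P_k|_k$ is
$O(2^k)$. We express $D^\alpha P_k(0)$ through the increments $P_l-P_{l-1}$, using
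those with $l>k$ if $|\alpha|\leq d$, and $P_{k_0}$ together with those with
$k_0<l\leq k$ if $|\alpha|>d$. This gives
\[
y_k\leq y_{k_0}+\sum_{l>k_0}\min\{1,2^{k-l}\}\,\delta_l\,y_l,\qquad k\geq k_0 .
\]
For $\eps>0$ the number $Y:=\sup_{k\geq k_0}y_k/(1+\eps2^k)$ is finite. Since
$\min\{1,2^{k-l}\}(1+\eps2^l)\leq1+\eps2^k$, we obtain $Y\leq y_{k_0}+Y/2$.
Letting $\eps\to0$ yields $y_k\leq2y_{k_0}$.
\end{proof}

In the comparison principle below, the convex combination may depend on the
point in an arbitrary way.

\begin{proposition}\label{p:comparison}
Let $T\in X^*$, and for $i\in\N$ let $w_i\in X$ and let $\sigma_i$ be a finite
signed measure. Suppose that for every measure $\nu$ and for $\nu$ a.e. $x$ there
are finitely many $\lambda_i\geq0$ with $\sum_i\lambda_i=1$ and
\begin{equation}\label{e:hyp}
\sum_i\lambda_iJ_\nu w_i(x)=0,\qquad
\sum_i\lambda_i\frac{d\sigma_i}{d\nu}(x)\leq0 .
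\end{equation}
If a distribution $\Lambda$ satisfies $\Lambda\leq w_iT+\sigma_i$ for all $i$,
then $\Lambda\leq0$.
\end{proposition}
\begin{proof}
Suppose not. Let $\nu$ be given by Lemma~\ref{l:frostman}, and write
$\nu_k(x):=\nu(B^k(x))$.

\medskip
{\it Step 1. For $\nu$ a.e. $x$ and all $i$ we have, as $k\to\infty$,}
\begin{gather}
\liminf_k2^{kn}\nu_k(x)>0,\qquad
\Big|\sigma_i-\frac{d\sigma_i}{d\nu}(x)\,\nu\Big|(B^k(x))=o(\nu_k(x)),\label{e:s1}\\
\int_{B^{k-2}(x)}H_k^{w_i}\,dy=o(\nu_{k-2}(x)),\label{e:s2}\\
\sum_{k\geq0}\frac{\tau_k(x)\,(w_i)_k^*(x)}{\nu_k(x)}<\infty .\label{e:s3}
\end{gather}
The two statements in \eqref{e:s1} follow from the Besicovitch differentiation
theorem. By the same theorem, the upper limit of the ratio in \eqref{e:s2} is at
most $d(H_l^{w_i}\Ln)/d\nu$ for every $l$. The $\nu$-integral of this density is
at most $\|H_l^{w_i}\|_{L^1}$, which tends to $0$. This proves \eqref{e:s2}.

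For any $w\in X$, \eqref{e:slow} gives
$\tau_k(x)w_k^*(x)\leq c\int_{B^{k+1}(x)}t_kw_k^*$. If $x\in B^{k+1}(y)$, then
$\nu_k(x)\geq\nu(B^{k+1}(y))$. Hence, by Fubini's theorem,
\[
\int\frac{\tau_kw_k^*}{\nu_k}\,d\nu\leq
c\int t_k(y)w_k^*(y)\int_{B^{k+1}(y)}\frac{d\nu(x)}{\nu_k(x)}\,dy
\leq c\int t_kw_k^*\,dy .
\]
The sum over $k$ is at most $c\|H_0^w\|_{L^1}$, and \eqref{e:s3} follows.

\medskip
{\it Step 2. For $\nu$ a.e. $x$ there is a constant $C(x)$ such that}
\begin{equation}\label{e:gain}
\nu_k(x)\leq C(x)\,2^{-k(d_\nu(x)+1)}\tau_k(x)\qquad\text{\it for large }k .
\end{equation}
Fix a point $x$ at which Step 1 and \eqref{e:hyp} hold, and drop it from the
notation. Set $w:=\sum\lambda_iw_i$ and $\sigma:=\sum\lambda_i\sigma_i$. Then
$\Lambda\leq wT+\sigma$ and $\sigma^+(B^k(x))=o(\nu_k)$. Moreover the numbers
$\eps_k:=\tau_kw_k^*/\nu_k$ are summable. Lemmas~\ref{l:frostman} and
\ref{l:local}, together with \eqref{e:s2}, give
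\begin{equation}\label{e:pre}
\nu_k\leq c\,\tau_k|P_k|_k+o(\nu_{k-2}).
\end{equation}

We first remove the error term, which needs some care because $\nu$ may not be
doubling. Let $L:=n+M$, and let $l=l(k)$ maximize $2^{Ll}\nu_l$ over
$0\leq l\leq k$. Since $L>n$, \eqref{e:s1} implies $l(k)\to\infty$. We have
$\nu_{l-2}\leq2^{2L}\nu_l$, so \eqref{e:pre} yields
$\nu_l\leq c\,\tau_l|P_l|_l$ for large $k$. Write
$P_l=P_k-\sum_{l<r\leq k}(P_r-P_{r-1})$. By \eqref{e:scales}, \eqref{e:incr} and
the maximality of $l$,
\begin{align*}
\nu_l&\leq c\,2^{L(k-l)}\tau_k|P_k|_k+c\sum_{l<r\leq k}2^{L(r-l)}\eps_r\nu_r\\
&\leq c\,2^{L(k-l)}\tau_k|P_k|_k+c\,\nu_l\sum_{r>l}\eps_r .
\end{align*}
For large $k$ the last term can be absorbed in the left hand side. As
$\nu_k\leq2^{-L(k-l)}\nu_l$, we arrive at
\begin{equation}\label{e:clean}
0<\nu_k\leq c\,\tau_k|P_k|_k\qquad\text{for large }k .
\end{equation}

Now \eqref{e:incr} and \eqref{e:clean} imply
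\[
|P_k-P_{k-1}|_k\leq c\,w_k^*=c\,\eps_k\frac{\nu_k}{\tau_k}\leq c\,\eps_k|P_k|_k .
\]
The equality $J_\nu w(x)=0$ means that $D^\alpha P_k(0)\to0$ for
$|\alpha|\leq d_\nu(x)$. Thus Lemma~\ref{l:levinson} applies, and \eqref{e:gain}
follows from \eqref{e:clean}.

\medskip
{\it Step 3. Conclusion.}
There are $d$, $C$, $k_0$ and a Borel set $B\subseteq\{d_\nu=d\}$ with
$\nu(B)>0$, on which $\nu_k\leq C2^{-k(d+1)}\tau_k$ for all $k\geq k_0$. Let
$\nu':=\nu\res B$ and $\beta:=s-d-1$. If $B^{k+1}(y)$ contains a point $x\in B$,
then $B^{k+1}(y)\subseteq B^k(x)$ and $\tau_k(x)\leq2^{-kn}t_k(y)$. Hence
\begin{equation}\label{e:final}
2^{k(n-\beta)}\nu'(B^{k+1}(y))\leq C\,2^{-ks}t_k(y)
\qquad\text{for all }y\in\Rn,\ k\geq k_0 .
\end{equation}
If $d<m$, then $\beta>0$. By \eqref{e:tk} and (C1), $\nu'$ vanishes on
$\cp_{d+1}$-null sets. But $B\subseteq\{d_\nu<d+1\}$ is such a set, a
contradiction.

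If $d=m$, then $\beta\leq0$. Integrating \eqref{e:final} over a bounded
neighbourhood of $\spt\nu$ gives $\nu(B)\leq c\|2^{-ks}t_k\|_{L^{p'}}$. This
tends to $0$ by \eqref{e:tk}, again a contradiction.
\end{proof}

\subsection{Proof of the $\Gamma$-convergence}\label{s:proof}

We begin with Theorem~\ref{t:rep}, and first construct $\mu$ and $f$. Choose
$v_i\in D$, $i\in\N$, such that the pairs $(v_i,\GG(v_i))$ are dense in the graph
of $\GG|_D$. Any such sequence will do. For a measure $\nu$ set
\[
\mathcal A_\nu:=\big\{u\in X:\,J_\nu u(x)\in\overline{\co}\{J_\nu v_i(x):i\in\N\}
\text{ for $\nu$ a.e. }x\big\}.
\]
These sets are closed and $X$ is separable. So their intersection over all $\nu$
equals the intersection over a countable family $(\nu^l)$. Let $\mu$ be a measure
with respect to which all $\nu^l$ and all $\gamma_{v_i}$ are absolutely
continuous. By \eqref{e:order},
\begin{equation}\label{e:universal}
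\mathcal A_\mu\subseteq\mathcal A_\nu\qquad\text{for every measure }\nu .
\end{equation}
The idea of recording a quasi everywhere constraint by a single measure comes
from the first order theory (see \cite{DDV}).

Write $\gamma_{v_i}=g_i\mu$, with $g_i$ Borel, finite and non-negative, and set
\[
C(x):=\co\big\{(J_\mu v_i(x),g_i(x)):\,i\in\N\big\}+\{0\}\times[0,\infty).
\]
We define $f(x,\cdot)$ as the function whose epigraph is $\overline{C(x)}$, and we
put $f:=0$ on a $\mu$-null Borel set containing the points where $C(x)$ is
undefined. Then $f(x,\cdot)$ is non-negative, convex and lower semicontinuous.
The function $f$ is Borel, because the distance from $(P,t)$ to $C(x)$ is an
infimum of countably many Borel functions of $(x,P,t)$. Theorem~\ref{t:rep}
follows from the next two propositions.

\begin{proposition}\label{p:lb}
For every $u\in X$ we have $\GG(u)\geq\int f(x,J_\mu u)\,d\mu$.
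\end{proposition}
\begin{proof}
Let $u\in D$. Take $v_{i_k}\to u$ with $\GG(v_{i_k})\to\GG(u)$ and
$J_\mu v_{i_k}\to J_\mu u$ $\mu$ a.e. Since $f(x,J_\mu v_i)\leq g_i$, the claim
follows from the lower semicontinuity of $f(x,\cdot)$ and Fatou's lemma.
\end{proof}

\begin{proposition}\label{p:ub}
For every $u\in X$ we have $\GG(u)\leq\int f(x,J_\mu u)\,d\mu$.
\end{proposition}
\begin{proof}
We may assume that $h:=f(\cdot,J_\mu u)$ belongs to $L^1(\mu)$. Then
$u\in\mathcal A_\mu$, and so $u\in\mathcal A_\nu$ for all $\nu$ by
\eqref{e:universal}.

\medskip
{\it Step 1. Removing the closures.}
Choose $c_i>0$ with $\sum c_i=1$ and $\sum c_i(\|v_i\|_X+\GG(v_i))<\infty$. For
$t\in(0,1)$ set
\[
u_t:=(1-t)u+t\sum_ic_iv_i,\qquad h_t:=(1-t)h+t\Big(1+\sum_ic_ig_i\Big).
\]
In a finite dimensional space, an absolutely convergent combination
$\bar y=\sum c_iy_i$ lies in the relative interior of $\co\{y_i\}$. Otherwise there
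would be an affine function $\ell$ with $\ell(y_i)\geq\ell(\bar y)$ for all $i$ and
with strict inequality for some $i$, which is absurd. It follows that
$(\sum c_iJ_\mu v_i(x),1+\sum c_ig_i(x))$ lies in the relative interior of $C(x)$
for $\mu$ a.e. $x$. The open segment joining a relative interior point of a convex
set to a point of its closure is contained in the set. Therefore
\begin{align}
&(J_\mu u_t(x),h_t(x))\in C(x)&&\text{for $\mu$ a.e. }x,\label{e:in1}\\
&J_\nu u_t(x)\in\co\{J_\nu v_i(x):i\in\N\}&&\text{for every $\nu$ and $\nu$ a.e. }x.\label{e:in2}
\end{align}

Let $w_i:=u_t-v_i$ and $\sigma_i:=(g_i-h_t)\mu$. We check \eqref{e:hyp} for a
given measure $\nu$. We have $d\sigma_i/d\nu=(g_i-h_t)\,d\mu/d\nu$. On the set
where $d\mu/d\nu=0$ it suffices to use \eqref{e:in2}. On its complement $\nu$ is
absolutely continuous with respect to $\mu$, and we use \eqref{e:in1} and
\eqref{e:order}.

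\medskip
{\it Step 2. Duality.}
Constant cut-off functions in \eqref{e:convex} show that $\GG$ is convex. Let
$z\in D$ and let $T\in X^*$ be a subgradient of $\GG$ at $z$. For every cut-off
function $\varphi$, \eqref{e:convex} gives
\[
\GG(z)+\langle T,\varphi(v_i-z)\rangle\leq\GG(\varphi v_i+(1-\varphi)z)
\leq\GG(z)+\int\varphi\,d(\gamma_{v_i}-\gamma_z).
\]
Thus $(v_i-z)T\leq\gamma_{v_i}-\gamma_z$. Consequently the distribution
\[
\Lambda:=(u_t-z)T+\gamma_z-h_t\mu
\]
satisfies $\Lambda\leq w_iT+\sigma_i$ for all $i$. By
Proposition~\ref{p:comparison}, $\Lambda\leq0$. Test this inequality with
$\varphi(\cdot/r)$, where $\varphi$ is a compactly supported cut-off function equal
to $1$ near the origin. Letting $r\to\infty$ and then $t\to0$, we get
\[
\GG(z)+\langle T,u-z\rangle\leq\int h\,d\mu .
\]
A proper, convex, lower semicontinuous function on a Banach space is the supremum
of the affine functions determined by its subgradients \cite{BR}. Hence
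$\GG(u)\leq\int h\,d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Pass to a subsequence which $\Gamma$-converges to some $\FF$. Then
$\FF\geq\EE+\iota_{X_0(U)}$, and $\GG:=\FF-\EE$ is non-negative and lower
semicontinuous on $X$. If $\GG\equiv+\infty$, take $f\equiv+\infty$ and any
$\mu\neq0$. Otherwise we verify the assumptions of Theorem~\ref{t:rep}.

Fix a free ultrafilter on $\N$. If $w_j\wto0$ in $X_0(U)$, let $\gamma[w_j]$ be the
weak$^*$ limit of the measures $|\DD w_j|^p\Ln$ along the ultrafilter. By
Lemma~\ref{l:split}, it is supported in $\overline U$ and its mass is the limit of
$\EE(w_j)$ along the ultrafilter. Call a sequence $(u_j)$ \emph{admissible} for $u$
if $u_j\wto u$ in $X_0(U)$ and $u_j\in\KK_j$ for large $j$. By \eqref{e:BL},
\begin{equation}\label{e:defect}
\GG(u)\leq\gamma[u_j-u](\Rn)
\end{equation}
for admissible sequences, with equality for recovery sequences. For each $u$ with
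$\GG(u)<\infty$ we fix a recovery sequence and set $\gamma_u:=\gamma[u_j-u]$.

Let $(u_j)$ and $(u_j')$ be admissible for $u$ and $u'$, and let $\varphi$ be a
cut-off function. Then $\varphi u_j+(1-\varphi)u_j'$ is admissible for
$\varphi u+(1-\varphi)u'$. By \eqref{e:defect}, \eqref{e:comm} and the convexity of
$|\cdot|^p$,
\begin{equation}\label{e:glue}
\GG(\varphi u+(1-\varphi)u')\leq
\int\varphi\,d\gamma[u_j-u]+\int(1-\varphi)\,d\gamma[u_j'-u'].
\end{equation}
For the chosen recovery sequences this is \eqref{e:convex}.
\end{proof}

\begin{remark}
In \eqref{e:glue} take $u'=u$, and let $(u_j')$ be the chosen recovery sequence.
We obtain the minimality property
\begin{equation}\label{e:minimal}
\gamma_u\leq\gamma[u_j-u]\qquad\text{for every sequence $(u_j)$ admissible for }u .
\end{equation}
\end{remark}

\subsection{Consequences and Generalizations}

Theorem~\ref{t:rep} contains a spectral theorem, valid for all $s>0$ and
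$1<p<\infty$.

\begin{corollary}\label{c:whitney}
Let $\KK\subseteq X$ be a non-empty closed obstacle constraint, for instance a
closed subspace stable under multiplication by $C_c^\infty(\Rn)$. Let $(v_i)$ be
dense in $\KK$. A function $u\in X$ belongs to $\KK$ if and only if, for every
$d\in\{0,\dots,m\}$,
\[
J^du(x)\in\overline{\co}\{J^dv_i(x):\,i\in\N\}\qquad\text{for $\cp_d$ q.e. }x .
\]
\end{corollary}
\begin{proof}
The condition is necessary by quasi everywhere convergence along subsequences.
For the converse, apply Proposition~\ref{p:ub} with $\GG=\iota_\KK$ and
$\gamma_v=0$. The condition gives $f(x,J_\mu u)=0$ $\mu$ a.e., and so $\GG(u)=0$.
\end{proof}

For $\KK=X_0(\Omega)$ we can take $v_i\in C_c^\infty(\Omega;\R^N)$ with Taylor
polynomials dense in $\PP_m$ at each point of $\Omega$. We then recover the theorem
of Hedberg, Wolff and Netrusov:
\begin{equation}\label{e:synthesis}
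X_0(\Omega)=\{u\in X:\,J^du=0\ \ \cp_d\text{ q.e. on }\Rn\setminus\Omega,\ \
0\leq d\leq m\}.
\end{equation}

\begin{remark}
For $s\notin\N$, the kernel $|x-y|^{-n-(s-m)p}$ can be replaced by any measurable
kernel $K(x,y)$ comparable to it. The energy enters the proofs only through the
equivalence of norms and Lemma~\ref{l:split}, and these are unaffected. So
Theorem~\ref{t:main} and Theorems~\ref{t:structure} and \ref{t:closure} below hold
for such kernels. In particular, the homogeneity assumed in
\cite[Section 3.4]{F} is not needed for convergence along subsequences.
\end{remark}

\section{Dirichlet Problems}\label{s:dirichlet}

In this section $N=1$ and \eqref{e:H} is in force. A \emph{capacitary measure of
order $d$} is a possibly infinite Borel measure of the form $a\mu$, where $\mu$ is
a measure and $a:\Rn\to[0,+\infty]$ is a Borel function vanishing on
$\{d_\mu<d\}$. The integral of $|\nabla^du|^p$ with respect to such a measure is
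well defined for all $u\in X$.

\subsection{Structure of the strange term}

We regard $\PP_d$ as an algebra, with products truncated at degree $d$. Its only
maximal ideal is $\mm:=\{P:\,P(0)=0\}$.

\begin{theorem}\label{t:structure}
In Theorem~\ref{t:main}, assume that the $\KK_j$ are linear subspaces, for instance
$\KK_j=X_0(\Omega_j)$ with $\Omega_j\subseteq U$ open. Then the limit can be written
as
\begin{equation}\label{e:structure}
\FF(u)=\EE(u)+\int_{\Rn}a\,|u|^p\,d\mu+\int_\Sigma f(x,J_\mu u)\,d\mu ,
\end{equation}
with the following properties.
\begin{itemize}
\item[(i)] $a\mu$ is a capacitary measure of order $0$.
\item[(ii)] $\Sigma$ is a countably $(n-1)$-rectifiable Borel set, on which
$a=+\infty$ and $d_\mu\geq1$.
\item[(iii)] For $\mu$ a.e. $x\in\Sigma$, the set $I_x:=\{f(x,\cdot)<\infty\}$ is a
proper ideal of $\PP_{d_\mu(x)}$, and $f(x,\cdot)^{1/p}$ is a seminorm on $I_x$
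vanishing on $\mm I_x$. If $p=2$, then $f(x,\cdot)$ is a quadratic form on $I_x$.
\end{itemize}
If $s\leq1+1/p$, the last term in \eqref{e:structure} is absent.
\end{theorem}
\begin{proof}
We keep the notation of Subsection~\ref{s:proof}. Each $\KK_j$ is stable under
multiplication by smooth functions, because on $\overline U$ these are linear
combinations of cut-off functions. Hence $D$ is a linear space with the same
property. By \eqref{e:minimal} and \eqref{e:comm}, for $u,v\in D$ and smooth
$\varphi$,
\[
\gamma_{\varphi v}\leq|\varphi|^p\gamma_v,\qquad\text{and}\qquad
\gamma_{u+v}+\gamma_{u-v}\leq2\gamma_u+2\gamma_v\quad\text{if }p=2 .
\]
We choose the countable family $(v_i)$ closed under sums and under multiplication by
polynomials with rational coefficients. Then for $\mu$ a.e. $x$ and every such
polynomial $\pi$, the inequality
\[
f\big(x,J_\mu\pi(x)\,P\big)\leq|\pi(x)|^p\,t
\]
holds for $(P,t)=(J_\mu v_i(x),g_i(x))$. By convexity and lower semicontinuity it
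extends to all $(P,t)\in\overline{C(x)}$, and then to all real polynomials $\pi$. In
other words,
\[
f(x,QP)\leq|Q(0)|^pf(x,P)\qquad\text{for all }P\in I_x,\ Q\in\PP_{d_\mu(x)} .
\]
As $f(x,\cdot)$ is convex, $I_x$ is an ideal and $f(x,\cdot)^{1/p}$ is a seminorm on
it which vanishes on $\mm I_x$. If $p=2$, the same argument gives
\[
f(x,P+P')+f(x,P-P')\leq2f(x,P)+2f(x,P').
\]
Applying this to the pair $P\pm P'$ we get equality, so $f(x,\cdot)$ is quadratic.

On $\{d_\mu=-1\}$ we have $f(x,J_\mu u)=0$, and we set $a:=0$. Elsewhere we set
$a(x):=f(x,1)$. If $a(x)<\infty$ there, then $I_x$ is the whole algebra and
$f(x,P)=a(x)|P(0)|^p$ on it. On $Z:=\{a=\infty\}$ we have $I_x\subseteq\mm$, and
therefore $v_i(x)=0$ for all $i$.

Let $\Sigma$ have maximal $\mu$ measure among the countably $(n-1)$-rectifiable Borel
subsets of $Z\cap\{d_\mu\geq1\}$. Let $w\in X$. If $w(x)=0$ and $J_\mu w(x)\neq0$,
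there is $\alpha$ with $|\alpha|<d_\mu(x)$ such that $D^\alpha w(x)=0$ and
$\nabla D^\alpha w(x)\neq0$. Also $A_1(D^\alpha w)\leq c\,A_{|\alpha|+1}w$ by
\eqref{e:slow}. By Lemma~\ref{l:rect}, these points form a countably
$(n-1)$-rectifiable set. Hence $J_\mu w=0$ $\mu$ a.e. on
$\{w=0\}\cap Z\setminus\Sigma$. Taking $w=v_i$ shows that $I_x=\{0\}$ $\mu$ a.e. on
$Z\setminus\Sigma$. Taking $w=u$ then shows that $f(x,J_\mu u)=a|u|^p$ $\mu$ a.e.
there. On $\Sigma$, adding $a|u|^p$ does not change $f(x,J_\mu u)$, since the latter
is infinite where $u\neq0$. This proves \eqref{e:structure}.

If $s\leq1$, then $\Sigma$ is empty. If $1<s\leq1+1/p$, then $\Sigma$ is $\cp_1$-null
by (C4), and so $\mu(\Sigma)=0$.
\end{proof}

\subsection{The closure of the class of Dirichlet problems}

Let $\CC$ be the class of functionals $\GG:X_0(U)\to[0,+\infty]$ such that $\EE+\GG$
is the $\Gamma$-limit of $\EE+\iota_{X_0(\Omega_j)}$ for some open sets
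$\Omega_j\subseteq U$. Its elements are convex and lower semicontinuous, hence weakly
lower semicontinuous. By the metrizability recalled in Subsection~\ref{s:gamma}, the
class $\EE+\CC$ is closed under $\Gamma$-convergence.

\begin{theorem}\label{t:closure}
Let $n\geq2$ and $1<s\leq1+2/p$. A functional $\GG$ belongs to $\CC$ if and only if
\begin{equation}\label{e:two}
\GG(u)=\int|u|^p\,d\mu_0+\int|\nabla u|^p\,d\mu_1,\qquad u\in X_0(U),
\end{equation}
where $\mu_0$ and $\mu_1$ are capacitary measures of order $0$ and $1$ such that
\begin{itemize}
\item[(i)] $\mu_0(B)=+\infty$ for every Borel set $B$ with $\mu_1(B)>0$;
\item[(ii)] if $sp>n$, then $\mu_0$ takes only the values $0$ and $+\infty$.
\end{itemize}
\end{theorem}

If $sp>n$, the functions in $X$ are continuous, and the first term in \eqref{e:two}
is the constraint $u=0$ on the closed set $\spt\mu_0$. For $s=p=2$ we have
$\EE(u)=\int|\Delta u|^2dx$, and we obtain the description \eqref{e:plate}.

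\begin{example}
Let $1+1/p<s\leq1+2/p$. Let $\mu_1$ be the surface measure on a closed
$(n-1)$-dimensional disc $Z\subset U\cap\{x_n=0\}$, and let $\mu_0=\infty\cdot\mu_1$.
For a plate, \eqref{e:two} then describes a support along $Z$ which resists
rotation elastically. This functional vanishes on $C_c^\infty(U\setminus Z)$. It does
not vanish at $x_n\varphi$, if $\varphi\in C_c^\infty(U)$ equals $1$ on $Z$. So it is
not of the form $\int|u|^pd\mu$, and the threshold $1+1/p$ in
Theorem~\ref{t:structure} is sharp.
\end{example}

To prove that every functional \eqref{e:two} is attained, we do not compute the limit
of any particular perforation. It is enough to find holes whose effect is not zero
and does not exceed a prescribed amount. As in \cite{CM} and \cite{DMMa}, we use one
ball per cube, with capacity matched to the mass of the cube.

\begin{lemma}\label{l:holes}
Let $s>1$ and $d\in\{0,1\}$, with $(s-d)p\leq n$. Let $\sigma\neq0$ be a measure
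vanishing on $\cp_d$-null sets, and let $u\in X$ satisfy $\nabla^du\neq0$ $\sigma$
a.e. Let $v_i\in X$, $i\in\N$, and if $d=1$ assume that $v_i=0$ $\sigma$ a.e. Then
there are compact sets $K_j$, and cut-off functions $\eta_j$ equal to $1$ near $K_j$,
such that
\begin{gather}
\eta_jv_i\wto0,\qquad\limsup_j\EE(\eta_jv_i)\leq\int|\nabla^dv_i|^p\,d\sigma
\qquad\text{for all }i,\label{e:cheap}\\
\liminf_j\ \inf\{\|u-w\|_X:\,w\in X,\ w=0\text{ a.e. on }K_j\}>0 .\label{e:visible}
\end{gather}
\end{lemma}
\begin{proof}
It suffices to obtain \eqref{e:cheap} with a factor $c=c(n,s,p)$ on the right, and
then to replace $\sigma$ by $\sigma/c$. Set $\beta:=s-d$.

\medskip
{\it Step 1. Construction.}
Let $\rho\in C_c^\infty(B^2(0))$ be non-negative with integral $1$, and let
$\rho_k:=2^{kn}\rho(2^k\cdot)$. If $A_du(x)<\infty$, then
$\int\rho_k(\cdot-x)\nabla^du\to\nabla^du(x)$. Indeed, this holds for each
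$\Delta_lu$, and by \eqref{e:bump} the $l$-th term is bounded by $c\,2^{ld}u_l^*(x)$
uniformly in $k$. By Egorov's theorem and (C3), we may replace $\sigma$ by a non-zero
restriction to a compact set $B$ with these properties:
\begin{itemize}
\item $\WW_\beta(\sigma)<\infty$;
\item each series $A_dv_i$ converges uniformly on $B$, and $v_i=0$ on $B$ if $d=1$;
\item for some $\delta>0$ and $k_0$, we have
$\int\rho_k(\cdot-x)|\nabla^du|\geq\delta$ for all $x\in B$ and $k\geq k_0$.
\end{itemize}
In particular $\nabla^dv_i$ is continuous on $B$.

Let $j\geq k_0$. Divide the dyadic cubes of side $2^{-j}$ into $3^n$ classes according
to their position modulo $3$, and take the class with the largest total mass. From
now on $Q$ runs over the cubes of this class with $\sigma(Q)>0$, so that
$\sum_Q\sigma(Q)\geq3^{-n}\sigma(B)$. Pick $x_Q\in B\cap Q$. The balls $B^j(x_Q)$ are
disjoint. Put $\omega_k:=2^{k(n-\beta p)/(p-1)}\geq1$, and let $k_Q\geq j$ be the least
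integer such that $V_Q:=\sum_{k=j}^{k_Q}\omega_k\geq\sigma(Q)^{-1/(p-1)}$. Then
\begin{equation}\label{e:VQ}
V_Q^{1-p}\leq\sigma(Q),\qquad V_Q\leq\omega_j+c\,\sigma(Q)^{-1/(p-1)} .
\end{equation}
Fix a cut-off function $\chi\in C_c^\infty(B^0(0))$ equal to $1$ on $B^1(0)$. Define
$K_j:=\bigcup_Q\overline{B^{k_Q+2}(x_Q)}$ and
\[
\eta_j:=\sum_{k\geq j}\zeta_k,\qquad
\zeta_k:=\sum_{Q:\,k_Q\geq k}\frac{\omega_k}{V_Q}\,\chi\big(2^k(\cdot-x_Q)\big).
\]
Then $\eta_j$ is a cut-off function equal to $1$ near $K_j$.

\medskip
{\it Step 2. Proof of \eqref{e:cheap}.}
Let $v=v_i$. We have $\eta_jv=\sum_{k\geq j}g_k$, where
\[
g_k:=\zeta_kS_kv+\Big(\sum_{j\leq l<k}\zeta_l\Big)\Delta_kv .
\]
Set $[g]_k:=\sum_{e=0}^R2^{-ke}\|\nabla^eg\|_{L^p}$, so that
$\|\Delta_lg\|_{L^p}\leq c\,2^{-R(l-k)^+}[g]_k$. Under \eqref{e:H} we have $q=p$.
Young's and H\"older's inequalities for sequences then give
\begin{equation}\label{e:atoms}
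\|\eta_jv\|_X^p+2^{jsp}\|\eta_jv\|_{L^p}^p\leq c\sum_{k\geq j}2^{ksp}[g_k]_k^p .
\end{equation}
Since $\|\sum_{j\leq l<k}\zeta_l\|_k\leq c$, the second summands of the $g_k$
contribute at most $c\sum_{k\geq j}2^{ksp}\|v_k^*\|_{L^p}^p$. This tends to $0$ as
$j\to\infty$.

For the first summands we claim that, for $x\in B$ and $0\leq e\leq R$,
\[
|\nabla^eS_kv|\leq c\,2^{k(e-d)}\big(|\nabla^dv(x)|+o(1)\big)\qquad\text{on }B^k(x),
\]
where $o(1)\to0$ as $k\to\infty$, uniformly in $x$. For $e>d$ the left hand side is at
most $c\,2^{k(e-d)}\sum_{l\leq k}2^{l-k}2^{ld}v_l^*(x)$, and this sum is $o(1)$. For
$e\leq d$ we use the mean value theorem, together with
$\nabla^dS_kv(x)=\nabla^dv(x)+o(1)$ and, if $d=1$,
$|S_kv(x)|\leq\sum_{l>k}v_l^*(x)=o(2^{-k})$. This proves the claim. As
$2^{k(\beta p-n)}=\omega_k^{1-p}$, the first summands contribute to \eqref{e:atoms} at
most
\[
c\sum_Q\big(|\nabla^dv(x_Q)|+o(1)\big)^p\sum_{k=j}^{k_Q}\frac{\omega_k}{V_Q^p}
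\leq c\sum_Q\big(|\nabla^dv(x_Q)|+o(1)\big)^p\sigma(Q),
\]
by \eqref{e:VQ}. The upper limit of the right hand side is at most
$c\int|\nabla^dv|^pd\sigma$. Both assertions in \eqref{e:cheap} now follow from
\eqref{e:atoms}.

\medskip
{\it Step 3. Proof of \eqref{e:visible}.}
The measure $\sigma_j:=\sum_Q\sigma(Q)\rho_{k_Q}(\cdot-x_Q)\Ln$ is supported in the
interior of $K_j$. We estimate $\WW_\beta(\sigma_j)$. A dyadic cube $Q'$ of generation
$k\leq j$ satisfies $\sigma_j(Q')\leq\sigma(3Q')$, so these generations contribute at
most $c\,\WW_\beta(\sigma)$. A cube $Q'$ of generation $k>j$ meets at most one of the
balls forming $K_j$. The ball centred at $x_Q$ contributes to
$\sum_{Q'}\sigma_j(Q')^{p'}$ at most
$c\,\sigma(Q)^{p'}2^{-n(k-k_Q)^+/(p-1)}$. Multiplying by $\omega_k$, summing, and using
\eqref{e:VQ}, we find
\[
\WW_\beta(\sigma_j)\leq c\,\WW_\beta(\sigma)+c\sum_Q\sigma(Q)^{p'}V_Q
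\leq c\,\WW_\beta(\sigma)+c\,\sigma(B).
\]
By (C2), $G_\beta*\sigma_j$ is bounded in $L^{p'}$. If $w=0$ a.e. on $K_j$, then
\eqref{e:potential} gives
\[
3^{-n}\delta\,\sigma(B)\leq\int|\nabla^du|\,d\sigma_j=\int|\nabla^d(u-w)|\,d\sigma_j
\leq c\,\|G_\beta*\sigma_j\|_{L^{p'}}\|u-w\|_X ,
\]
and \eqref{e:visible} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:closure}]
Finitely many capacitary measures can always be written with the same underlying
measure $\mu$, by \eqref{e:order}. If $\mu_0=a\mu$ and $\mu_1=b\mu$, then (i) means that
$a=\infty$ $\mu$ a.e. on $\{b>0\}$, and (ii) means that $a\in\{0,\infty\}$ $\mu$ a.e.

\medskip
{\it Step 1. Necessity.}
We start from \eqref{e:structure} and keep the notation of its proof. If $m\geq2$, then
$(s-2)p<1$, so $\Sigma$ is $\cp_2$-null by (C4). Thus in all cases $d_\mu=1$ $\mu$ a.e.
on $\Sigma$. Since $(s-1)p\leq2$, (C4) also shows that $\mu\res\Sigma$ vanishes on
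countably $(n-2)$-rectifiable sets. By Lemma~\ref{l:rect} with $r=2$, for any
$u,v\in X$,
\begin{equation}\label{e:parallel}
\nabla u\text{ and }\nabla v\text{ are linearly dependent $\mu$ a.e. on }
\Sigma\cap\{u=v=0\}.
\end{equation}
The ideal $I_x$ is the linear span of the $J^1v_i(x)$, and $v_i=0$ $\mu$ a.e. on
$\Sigma$. Hence $\dim I_x\leq1$ for $\mu$ a.e. $x\in\Sigma$. If $\dim I_x=1$, set
$b(x):=f(x,J^1v_i(x))/|\nabla v_i(x)|^p$, where $i$ is the first index with
$\nabla v_i(x)\neq0$. Set $b:=\infty$ on the rest of $\Sigma$ and $b:=0$ outside
$\Sigma$. By \eqref{e:parallel}, $f(x,J_\mu u)=b|\nabla u|^p$ $\mu$ a.e. on
$\Sigma\cap\{u=0\}$. As $a=\infty$ on $\Sigma$, this proves \eqref{e:two} and (i).

Let $sp>n$. Then $d_\mu\geq0$ everywhere, and $a=\infty$ $\mu$ a.e. outside the open set
$O:=\bigcup_i\{v_i\neq0\}$. Recovery sequences converge uniformly and vanish outside
$\Omega_j$. So every compact subset of $O$ lies in $\Omega_j$ for large $j$. It follows
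that $\GG=0$ on $C_c^\infty(O)$. Hence $a=0$ $\mu$ a.e. on $O$, which proves (ii).

\medskip
{\it Step 2. A maximal element.}
Let $\GG^*$ be a functional of the form \eqref{e:two} satisfying (i) and (ii). The class
$\{\GG\in\CC:\,\GG\leq\GG^*\}$ contains $0$. The supremum of a chain in this class is
the supremum of an increasing sequence taken from the chain, because the functionals
are lower semicontinuous on a separable space. It therefore belongs to the class. By
Zorn's lemma there is a maximal element $\GG$. We assume that $\GG(u)<\GG^*(u)$ for some
$u\in X_0(U)$, and derive a contradiction.

By Step 1 we can write $\GG(v)=\int g_v\,d\mu$ and $\GG^*(v)=\int g_v^*\,d\mu$, with
\[
g_v=a|v|^p+b|\nabla v|^p,\qquad g_v^*=a^*|v|^p+b^*|\nabla v|^p .
\]
Let $D^*:=\{\GG^*<\infty\}$ and $v\in D^*$. By (i), $v=0$ $\mu$ a.e. where $b+b^*>0$.
Hence $g_{\varphi v}=|\varphi|^pg_v$ and $g^*_{\varphi v}=|\varphi|^pg^*_v$ for smooth
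$\varphi$. From $\GG(\varphi v)\leq\GG^*(\varphi v)$ we infer that $g_v\leq g_v^*$ $\mu$
a.e.

The set $\{g_u<g_u^*\}$ has positive measure. Suppose first that its part $B$ where
$u\neq0$ has positive measure. Then $b=0$ and $a<a^*$ $\mu$ a.e. on $B$, by (i). In this
case we set
\[
d:=0,\qquad\sigma:=\min\{a^*-a,1\}\,\mu\res B .
\]
Otherwise let $B$ be the part where $u=0$. Then $\nabla u\neq0$, $b<b^*$ and
$a^*=\infty$ $\mu$ a.e. on $B$, and we set
\[
d:=1,\qquad\sigma:=\min\{b^*-b,1\}\,\mu\res B .
\]
In both cases $\sigma\neq0$ vanishes on $\cp_d$-null sets, $\nabla^du\neq0$ $\sigma$
a.e., and
\begin{equation}\label{e:room}
\GG(v)+\int|\nabla^dv|^p\,d\sigma\leq\GG^*(v)\qquad\text{for all }v\in D^* .
\end{equation}
If $d=1$, every $v\in D^*$ vanishes $\sigma$ a.e. Let $(\Omega_l)$ be a sequence of open
sets generating $\GG$.

\medskip
{\it Step 3. The case $(s-d)p\leq n$.}
Take $v_i\in D^*$ such that the pairs $(v_i,\GG^*(v_i))$ are dense in the graph of
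$\GG^*|_{D^*}$. Let $K_j$ and $\eta_j$ be given by Lemma~\ref{l:holes}. For each $j$, a
subsequence of $(\Omega_l\setminus K_j)_l$ generates some $\GG_j\in\CC$. Clearly
$\GG_j\geq\GG$, and $\GG_j(w)<\infty$ only if $w=0$ a.e. on $K_j$. Multiplying recovery
sequences by $1-\eta_j$ and using Lemma~\ref{l:split}, we also get
\[
\GG_j\big((1-\eta_j)v\big)\leq\GG(v)\qquad\text{for all }v\in X_0(U).
\]
A subsequence of $\EE+\GG_j$ $\Gamma$-converges to $\EE+\HH$, with $\HH\in\CC$ and
$\HH\geq\GG$. Test the liminf inequality with $(1-\eta_j)v_i$. By \eqref{e:BL},
\eqref{e:cheap} and \eqref{e:room},
\[
\HH(v_i)\leq\GG(v_i)+\limsup_j\EE(\eta_jv_i)\leq\GG^*(v_i).
\]
By lower semicontinuity $\HH\leq\GG^*$, and by maximality $\HH=\GG$.

Now let $u_j\wto u$ be a recovery sequence for $\EE+\GG_j$. By \eqref{e:BL} and the weak
lower semicontinuity of $\GG$,
\[
\EE(u)+\GG(u)=\lim_j\big(\EE(u_j)+\GG_j(u_j)\big)
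\geq\EE(u)+\liminf_j\EE(u_j-u)+\GG(u).
\]
As $\GG(u)<\infty$, a subsequence of $(u_j)$ converges to $u$ strongly. Since $u_j=0$
a.e. on $K_j$ for large $j$, this contradicts \eqref{e:visible}.

\medskip
{\it Step 4. The case $(s-d)p>n$.}
Since $(s-1)p\leq2\leq n$, we have $d=0$ and $sp>n$. By (ii), $a^*=\infty$ $\sigma$ a.e.
Choose $x\in B\cap\spt\sigma$. Then $u(x)\neq0$, while $v(x)=0$ for all $v\in D^*$ by
continuity. Let $\HH\in\CC$ be generated by a subsequence of
$(\Omega_l\setminus\{x\})_l$. Then $\HH\geq\GG$ and $\HH(u)=+\infty$.

Points are $\cp_e$-null for $1\leq e\leq m$, so \eqref{e:synthesis} gives
\[
X_0(\Omega_l\setminus\{x\})=\{w\in X_0(\Omega_l):\,w(x)=0\}.
\]
Let $v\in D^*$, and let $u^l,v^l\in X_0(\Omega_l)$ be recovery sequences for $u$ and $v$.
They converge uniformly, so $v^l(x)/u^l(x)\to0$. Hence $v^l-(v^l(x)/u^l(x))u^l$ belongs
to $X_0(\Omega_l\setminus\{x\})$ and differs from $v^l$ by $o(1)$ in $X$. Therefore
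$\HH(v)\leq\GG(v)\leq\GG^*(v)$. Thus $\GG\leq\HH\leq\GG^*$ and $\HH\neq\GG$, which
contradicts maximality.
\end{proof}

\appendix
\section{A rectifiability lemma}\label{s:app}

The following weak form of the implicit function theorem was used in
Section~\ref{s:dirichlet}.

\begin{lemma}\label{l:rect}
Let $1\leq r\leq n$ and $w\in L^p(\Rn;\R^r)$. The set
\[
\{x\in\Rn:\,A_1w(x)<\infty,\ w(x)=0,\ \mathrm{rank}\,\nabla w(x)=r\}
\]
is countably $(n-r)$-rectifiable.
\end{lemma}
\begin{proof}
It suffices to treat, for fixed integers $i$ and $k_0$, the subset $Y$ on which the $r$
singular values of $\nabla w$ are at least $1/i$ and
$\sum_{l>k_0}2^lw_l^*\leq1/(4i)$. Let $x,y\in Y$ with
$2^{-k-1}<|x-y|\leq2^{-k}$ and $k\geq k_0$. We apply Taylor's formula to $\Delta_lw$ for
$l\leq k$, and estimate the terms with $l>k$ separately. By \eqref{e:slow},
\begin{align*}
|\nabla w(x)(y-x)|&=|w(y)-w(x)-\nabla w(x)(y-x)|\\
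&\leq c\sum_{l\leq k}2^{2(l-k)}w_l^*(x)+c\sum_{l>k}2^{l-k}w_l^*(x)
+\sum_{l>k}w_l^*(y).
\end{align*}
For fixed $x$ the first two sums are $o(2^{-k})$, and the third is at most
$|x-y|/(4i)$. Let $\Pi_x$ be the orthogonal projection onto $\ker\nabla w(x)$. It
follows that $|\Pi_x(y-x)|\geq|y-x|/2$ for all $y\in Y$ within some distance
$\delta(x)>0$ of $x$.

Split $Y$ into countably many pieces, on each of which $\delta(x)$ exceeds the diameter
of the piece and $\|\Pi_x-\Pi\|\leq1/4$ for a fixed orthogonal projection $\Pi$ of rank
$n-r$. On such a piece $|\Pi(y-x)|\geq|y-x|/4$. Thus the piece is a Lipschitz image of a
subset of $\R^{n-r}$.
\end{proof}

\end{document}
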